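\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kp}{K^{(k)}_{n,\ldots,n}}

\title{Sharp Bounds for Set Mappings of Complete Bipartite Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite set mapping problems go back to a 1958 paper of Erd\H{o}s and Hajnal. For a graph $G$, let $w(G)$ be the least $N$ such that, whenever each edge $e$ of $K_N$ is assigned a disjoint edge $f(e)$, some copy of $G$ is vertex-disjoint from the images of all its edges. For a graph with $m$ edges and no isolated vertices, the order of $w(G)$ lies between $m/\log m$ and $m$. Gishboliner, Jin and Sudakov asked for $w(K_{n,n})$, and in particular whether it attains the lower bound. We prove that $w(K_{n,n})=\Theta(n^2)$, although almost all graphs do attain the lower bound. More generally, for mappings from $k$-sets to $\ell$-sets with $k\ge2$ and $(k,\ell)\ne(2,1)$, the corresponding parameter of the complete $k$-partite $k$-graph with parts of size $n$ is $\Theta_k(\ell n^k)$. Our method also determines, for every uniformity and every intersection size, the order of magnitude in Caro's 1987 problem on edge mappings of complete hypergraphs.
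\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f:\binom{[N]}k\to\binom{[N]}\ell$ satisfy $f(X)\cap X=\varnothing$ for all $X$. Erd\H{o}s and Hajnal~\cite{EH} asked for the largest $p=p_{k,\ell}(N)$ such that every such $f$ has a $p$-set $P$ disjoint from $f(X)$ for all $X\in\binom Pk$. A random mapping gave them the bound $O((N\log N)^{1/k})$, and Spencer~\cite{Spencer} showed that $p_{k,\ell}(N)=\Omega(N^{1/k})$. The logarithm was removed by F\"uredi~\cite{Furedi} for $k=2$ and by Conlon, Fox and Sudakov~\cite{CFS} for $\ell\ge(k-1)!$. The construction in~\cite{CFS} takes a $k$-dimensional grid as the ground set, and forms new points by taking one coordinate from each point of $X$.

Following earlier work of Alon and Caro~\cite{AC}, Caro, Patk\'os, Tuza and Vizer~\cite{CPTV} considered arbitrary graphs in place of cliques. We state their definition for a $k$-uniform hypergraph ($k$-graph) $G$. A copy $G^*$ of $G$ on a subset of $[N]$ is \emph{$f$-exclusive} if $f(X)\cap V(G^*)=\varnothing$ for all $X\in E(G^*)$. Let $w_\ell(G)$ be the least $N\ge k+\ell$ for which every mapping $f$ as above has an $f$-exclusive copy of $G$, and put $w(G)=w_k(G)$. For graphs with $m\ge2$ edges and no isolated vertices,
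\begin{equation}\label{eq:known}
\Omega(m/\log m)\le w(G)\le O(m).
\end{equation}
The lower bound is from~\cite{CPTV}, and the upper bound is due to Gishboliner, Jin and Sudakov~\cite{GJS}. Cliques attain the upper bound. The authors of~\cite{GJS} asked whether any graphs attain the lower bound, and singled out $K_{n,n}$ as a candidate.

\begin{problem}[\textbf{Gishboliner--Jin--Sudakov}~\cite{GJS}]\label{prob}
Determine $w(K_{n,n})$.
\end{problem}

The grid construction is of no use here. If $x$ and $y$ lie in opposite quadrants of a square grid, then $(x_1,y_2)$ and $(y_1,x_2)$ lie in the other two quadrants. Thus there is an exclusive $K_{n,n}$ with $n$ linear in $N$.

A similar logarithmic gap occurs in a problem of Caro~\cite{Caro}. For $0\le a<k$, let $g_a(G)$ be the least $N\ge2k$ such that every $f:\binom{[N]}k\to\binom{[N]}k$ with $|f(X)\cap X|\le a$ for all $X$ has an \emph{$f$-free} copy of $G$, that is, a copy $G^*$ with $f(X)\notin E(G^*)$ for all $X\in E(G^*)$. For the complete $k$-graph $K_n^{(k)}$, Caro's bounds give
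\begin{equation*}
\Omega\bigl(n^{\frac{2k-a-1}{k-a}}/\log n\bigr)\le g_a\bigl(K_n^{(k)}\bigr)\le O\bigl(n^{\frac{2k-a-1}{k-a}}\bigr).
\end{equation*}
Conlon, Fox and Sudakov~\cite{CFS} closed this gap for $k=2$. Recently Yang~\cite{Yang} proved that $g_0(G)=O(n+m^{3/4})$ for graphs with $n$ vertices and $m$ edges, and used their result on cliques to show that this is sharp.

In this paper, we solve Problem~\ref{prob} up to a constant factor. The answer is the upper bound in~\eqref{eq:known}.

\begin{theorem}\label{thm:bip}
We have $w(K_{n,n})=\Theta(n^2)$.
\end{theorem}

This is the case $k=\ell=2$ of our main result. Write $\Kp$ for the complete $k$-partite $k$-graph with parts of size $n$.

\begin{theorem}\label{thm:partite}
Let $k\ge2$ and $\ell,n\ge1$, with $(k,\ell)\ne(2,1)$. Then
\begin{equation*}
w_\ell\bigl(\Kp\bigr)=\Theta(\ell n^k),
\end{equation*}
where the implied constants depend only on $k$. In particular, $w(\Kp)=\Theta(n^k)$ for every fixed $k\ge2$.
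\end{theorem}

Since $\Kp\subseteq K^{(k)}_{kn}$, the lower bound is stronger than the corresponding statement for cliques, and it does not require $\ell\ge(k-1)!$. We do not settle the excluded case $w_1(K_{n,n})$. A simpler version of the construction closes the gap in Caro's problem.

\begin{theorem}\label{thm:caro}
For all fixed $k\ge2$ and $0\le a<k$, we have
\begin{equation*}
g_a\bigl(K_n^{(k)}\bigr)=\Theta\bigl(n^{\frac{2k-a-1}{k-a}}\bigr).
\end{equation*}
\end{theorem}

Finally, we answer the other question from~\cite{GJS} mentioned above: the lower bound in~\eqref{eq:known} is attained by almost all graphs.

\begin{proposition}\label{prop:random}
With probability tending to $1$, the random graph $G=G(n,1/2)$ satisfies $w(G)=\Theta(n^2/\log n)$.
\end{proposition}

A random mapping loses a logarithm because the union bound spends about $\log N$ bits on each vertex. We start from the grid of~\cite{CFS} and subdivide it dyadically. For given vertex sets we locate the finest level $r$ at which many points collide. At that level, the relevant information takes only $r^{O(1)}$ bits per vertex, while a suitable random rule gains a factor $2^{\Omega(r)}$ in the exponent. The main difficulty is that each level needs its own rule, whereas $f(X)$ has room for only one or two points. We therefore construct a selector, which reads from $X$ the rule to be applied and which the vertex sets cannot evade.

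Section~\ref{sec:aux} introduces the grid and the auxiliary lemmas. Section~\ref{sec:upper} contains the short proofs of the upper bounds. The lower bounds in Theorems~\ref{thm:partite} and~\ref{thm:caro} are proved in Sections~\ref{sec:partite} and~\ref{sec:caro}, respectively.

\section{Auxiliary Lemmas}\label{sec:aux}

If some mapping on $N$ points has no exclusive copy of $G$, then $w_\ell(G)>N$. Indeed, we may restrict it to any smaller ground set of size at least $k+\ell$, replacing lost image points arbitrarily. The same remark applies to free copies and $g_a(G)$.

Fix $k\ge2$ and $1\le t\le k$. For a positive integer $d$, put
\begin{equation*}
D=k+t-1,\qquad T=2^d,\qquad V=(\FF_2^d)^D.
\end{equation*}
A point $x\in V$ has coordinates $x[1],\ldots,x[D]$, each a string of $d$ bits. We write $x[c]_{>r}$ for the last $d-r$ bits of $x[c]$. For $J\subseteq[D]$, we write $x[J]$ and $x[J]_{>r}$ for the corresponding tuples indexed by $J$.

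Let $0\le r\le d$ and $I\in\binom{[D]}t$. Two points lie in the same \emph{$r$-box} if they agree in the first $r$ bits of every coordinate. They lie in the same \emph{$(r,I)$-cell} if, in addition, they agree in all coordinates from $I$. There are $2^{(k-1)r}T^t$ such cells, each with $2^{(k-1)(d-r)}$ points. For $r<d$, each $(r,I)$-cell is a union of $2^{k-1}$ of the $(r+1,I)$-cells.

A set is \emph{$r$-separated} if, for every $I$, it has at most one point in each $(r,I)$-cell. An \emph{$(r,I)$-matching} is a set $S$ together with a bijection $x\mapsto x^*$ onto a set $S^*$ disjoint from $S$, such that $S$ and $S^*$ are both $r$-separated and $x^*$ lies in the $(r,I)$-cell of $x$. Its size is $|S|$, and it is contained in a set $A$ if $S\cup S^*\subseteq A$. Every subset of $S$ is again an $(r,I)$-matching.

\begin{lemma}\label{lem:level}
For every $r_0\ge3$ there is an integer $C=C(k,t,r_0)$ with the following property. If $d>r_0$ and $A_1,\ldots,A_k\subseteq V$ have size $CT^t$, then there are $r_0\le r<d$, $i\in[k]$ and $I\in\binom{[D]}t$ such that
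\begin{enumerate}
\item[(a)] $A_i$ contains an $(r,I)$-matching of size at least $T^t/r^2$;
\item[(b)] every $A_j$ contains an $r$-separated set of size $T^t$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Put $\Delta=2^{k-1}\binom Dt$, $C=\max\{2^{(k-1)r_0+1},2\Delta^2\}$ and $n=CT^t$. Let $P_{j,d}=A_j$, which is $d$-separated. For $r=d-1,\ldots,r_0$, let $P_{j,r}$ be a maximal $r$-separated subset of $P_{j,r+1}$. Counting cells gives $|P_{j,r_0}|\le n/2$. Since $\sum_{r\ge3}r^{-2}<1/2$, there are $i$ and $r$ with
\begin{equation*}
|P_{i,r+1}\setminus P_{i,r}|\ge n/r^2.
\end{equation*}
Choose them with $r$ largest. Then $|P_{j,r+1}|\ge n/2$ for every $j$.

Join two points of $P_{j,r+1}$ if they share an $(r,I)$-cell for some $I$. As $P_{j,r+1}$ is $(r+1)$-separated, this graph has maximum degree less than $\Delta$. The set $P_{j,r}$ is a maximal independent set, so $|P_{j,r}|\ge n/(2\Delta)\ge T^t$. This proves~(b).

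Likewise, $P_{i,r+1}\setminus P_{i,r}$ has an $r$-separated subset $Y$ of size at least $n/(\Delta r^2)$. By maximality, each point of $Y$ shares an $(r,I)$-cell with a point of $P_{i,r}$ for some $I$. One choice of $I$ serves at least $n/(\Delta^2r^2)$ points of $Y$. Their partners in $P_{i,r}$ are distinct because $Y$ is $r$-separated. Taking these points as $S^*$ and their partners as $S$ proves~(a).
\end{proof}

The next two lemmas are needed only for Theorem~\ref{thm:caro}. The first is a standard existence statement for two-source extractors, in the spirit of Chor and Goldreich~\cite{CG}.

\begin{lemma}\label{lem:color}
Let $q,h$ be positive integers, let $|\Omega|\le2^h$, and put $K=24qh$. There is a $q$-coloring of $\Omega\times\Omega$ with the following property. If $\xi,\xi'$ are independent random elements of $\Omega$, each taking every value with probability at most $1/K$, then $(\xi,\xi')$ has each color with probability at least $1/(2q)$.
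\end{lemma}

\begin{proof}[\bf Proof]
Every such distribution is a convex combination of uniform distributions on $K$-sets, so it suffices to treat these. Color uniformly at random. By Chernoff's inequality, the probability that some product of two $K$-sets has fewer than $K^2/(2q)$ pairs of some color is at most $q2^{2hK}\exp(-K^2/(8q))=q2^{2hK}e^{-3hK}<1$.
\end{proof}

The second is proved by the argument behind Walker's alias method~\cite{Walker}.

\begin{lemma}\label{lem:tree}
Let $b_1,\ldots,b_k$ be nonnegative integers with sum $t(k-1)$. There are a tree on $[k]$ and nonnegative integers $b_{ij}$, defined for ordered pairs of adjacent vertices, such that $b_{ij}+b_{ji}=t$ for every edge $ij$ and $\sum_jb_{ij}=b_i$ for every $i$.
\end{lemma}

\begin{proof}[\bf Proof]
We fix $t\ge1$ and use induction on all $k\ge1$, the case $k=1$ being trivial. Let $k\ge2$ and $b_1\le\cdots\le b_k$. Then $b_1\le t$. Also $b_1+b_k\ge t$, since otherwise the sum would be less than $t+(k-2)t$. Remove $b_1$, decrease $b_k$ by $t-b_1$, and apply induction. Now attach $1$ as a leaf to $k$, with $b_{1k}=b_1$ and $b_{k1}=t-b_1$.
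\end{proof}

\section{The Upper Bounds}\label{sec:upper}

The upper bounds in Theorems~\ref{thm:partite} and~\ref{thm:caro} follow from the usual deletion method~\cite{Caro,Spencer}. We include the proofs for completeness.

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:partite}]
Let $N=2^{k+1}k\ell n^k$, and choose $k$ disjoint $2n$-subsets of $[N]$ uniformly at random. Count the pairs $(X,v)$ such that $X$ has one point in each set and $v\in f(X)$ lies in their union. The expected number is at most $(2n)^k\ell\cdot2kn/N=n$. Take an outcome with at most $n$ pairs and delete the vertex $v$ of each. What remains contains an exclusive $\Kp$.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:caro}]
Let $n\ge k$, $t=k-a$ and $N^t\ge2^{k+t}n^{k+t-1}$. Choose a random $2n$-set $U\subseteq[N]$. Since $|X\cup f(X)|\ge k+t$, the expected number of $X$ with $X\cup f(X)\subseteq U$ is at most $N^k(2n/N)^{k+t}\le n$. For a suitable $U$, deleting one vertex from each such $X$ leaves a free $K_n^{(k)}$.
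\end{proof}

For a random graph we gain a logarithm by choosing which vertex goes where.

\begin{proof}[\bf Proof of Proposition~\ref{prop:random}]
The lower bound follows from~\eqref{eq:known}. Let $n$ be large, $\Delta=\lfloor\frac12\log_2n\rfloor$ and $u=\lceil n^{0.9}\rceil$. We may assume that $G$ has the following property.
\begin{enumerate}
\item[$(*)$] If $B,W_1,\ldots,W_u\subseteq V(G)$ are pairwise disjoint, $|B|=u$ and $|W_j|\le\Delta$ for all $j$, then some $v\in B$ has no neighbor in some $W_j$.
\end{enumerate}
Indeed, $(*)$ fails with probability at most $(u+2)^n(1-2^{-\Delta})^{u^2}=o(1)$.

Let $f$ be a mapping on $N=\lceil64n^2/\Delta\rceil$ points. For a random $4n$-set $U$, the expected number of pairs $X\subseteq U$ with $f(X)\cap U\ne\varnothing$ is at most $64n^3/N\le n\Delta$. Fix $U$ with at most this many pairs. The graph formed by these pairs has an induced subgraph $H$ with $2n$ vertices and maximum degree at most $\Delta$. It suffices to embed $G$ into the complement of $H$.

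Reserve an independent set $R$ of $H$ of size $u$. Let $U'$ consist of the vertices of $H$ that are neither in $R$ nor adjacent to $R$, so $|U'|\ge3n/2$. We embed vertices of $G$ into $U'$ one at a time. Suppose that some $u$-set $B\subseteq V(G)$ is still unembedded. Since $u(\Delta^2+1)\le n/2$, there are unused vertices $x_1,\ldots,x_u\in U'$ with pairwise disjoint neighborhoods in $H$. Let $W_j$ be the set of vertices already embedded into $N_H(x_j)$. By $(*)$, some $v\in B$ can be embedded at some $x_j$. When fewer than $u$ vertices remain, we embed them into $R$.
\end{proof}

\section{The Lower Bound for Complete Partite Hypergraphs}\label{sec:partite}

In this section $t=1$, so $V=(\FF_2^d)^k$, and we write $(r,c)$ for $(r,\{c\})$. We take $r_0$ sufficiently large in terms of $k$, then $C$ from Lemma~\ref{lem:level}, and then $d$ sufficiently large.

Given a matching in $A_i$, we want to map some tuple $(x_1,\ldots,x_k)\in A_1\times\cdots\times A_k$ to $x_i^*$. The point $x_i$ determines the cell of $x_i^*$, and each of the other $k-1$ points will supply one missing coordinate. We do this for the levels up to
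\begin{equation*}
r_1=\lceil5\log_2d\rceil.
\end{equation*}
The levels above $r_1$ are handled by a direct random choice.

Put $h=2kr_1$, so that $h^2+h\le d$. For $x\in V$, arrange the first $h^2$ bits of $x[1]$ into a matrix $M(x)\in\FF_2^{h\times h}$, and the next $h$ bits into a vector $z(x)\in\FF_2^h$. For $r_0\le r\le r_1$, define
\begin{equation*}
s_r=\lceil r/10\rceil,\qquad U_r=\{2kr-1,2kr,\ldots,3kr-1\}.
\end{equation*}
Let $M_r(x)$ be the upper left $s_r\times2kr$ submatrix of $M(x)$, and let $z_r(x)$ consist of the first $2kr$ entries of $z(x)$. Two points lie in the same \emph{$r$-block} if their first coordinates agree outside the bits that form $z_r$. There are $T/2^{2kr}$ such blocks. Each is a union of $(r,1)$-cells, and $M$ is constant on each.

The following lemma is the main step. It says that a separated set can supply a prescribed coordinate while leaving us free to choose $s_r$ further bits. These bits will select the rule.

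\begin{lemma}\label{lem:pointer}
Let $r_0\le r\le r_1$. There are functions $p_{r,u}:V\times V\to\FF_2^{d-r}$, for $u\in U_r$, such that every $r$-separated set $B$ of size $T$ has an index $u\in U_r$ with the following property. Let $S$ be $r$-separated, and let $\omega:S\to\FF_2^{d-r}$ be injective on each $r$-box. Then, with fewer than $T/r^3$ exceptions, every $x\in S$ has an $r$-block $\beta$ such that
\begin{equation}\label{eq:cover}
\bigl\{M_r(x)z_r(y):y\in B\cap\beta,\ p_{r,u}(x,y)=\omega(x)\bigr\}=\FF_2^{s_r}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Write $s=s_r$, $W=2^{(k-1)r}$ and $m=\lceil T/r^3\rceil$. An $r$-separated set has at most $W$ points with a given first coordinate. It suffices to ensure that, whenever $|S|=m$, at least one $x\in S$ satisfies~\eqref{eq:cover} for some $\beta$.

\medskip\noindent\textbf{Step 1: the choice of $u$.}
Each block contains at most $W2^{2kr}<2^{3kr}$ points of $B$. The blocks with fewer than $2^{2kr-1}$ points of $B$ together contain at most $T/2$ of them. Since $|U_r|\le2kr$, there is $u\in U_r$ such that at least $T/(4kr)$ points of $B$ lie in blocks $\beta$ with $2^u\le|B\cap\beta|<2^{u+1}$. Take the least such $u$, and call these blocks \emph{heavy}. The number of heavy blocks is at least
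\begin{equation}\label{eq:heavy}
\frac{T}{8kr2^u}.
\end{equation}

\medskip\noindent\textbf{Step 2: most matrices are balanced.}
Fix a heavy block $\beta$ and put $Z=B\cap\beta$. For an $s\times2kr$ matrix $Q$ and $\theta\in\FF_2^s$, let $Z_\theta=\{y\in Z:Qz_r(y)=\theta\}$. Call $Q$ \emph{balanced} for $\beta$ if $|Z_\theta|\ge2^{-s-1}|Z|$ for every $\theta$.

We use the second moment computation from the leftover hash lemma~\cite{ILL}. Let $Q$ be uniformly random. If $z_r(y)\ne z_r(y')$, then $Qz_r(y)=Qz_r(y')$ with probability $2^{-s}$. Points of $Z$ with the same $z_r$ have the same first coordinate. Therefore
\begin{equation*}
\mathbb E\sum_\theta\bigl(|Z_\theta|-2^{-s}|Z|\bigr)^2
=\sum_{y,y'\in Z}\Bigl(\PP\bigl(Qz_r(y)=Qz_r(y')\bigr)-2^{-s}\Bigr)\le W|Z|.
\end{equation*}
By Markov's inequality, the proportion of unbalanced matrices is at most $4^{s+1}W/|Z|$. All matrices arise from equally many of the $T$ possible first coordinates. Hence the number of $x\in S$ for which $M_r(x)$ is not balanced for $\beta$ is at most
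\begin{equation}\label{eq:unbalanced}
WT\cdot\frac{4^{s+1}W}{2^{2kr-1}}=2^{2s+3-2r}T\le\frac m2.
\end{equation}

\medskip\noindent\textbf{Step 3: a random function.}
The \emph{mode} $\mu(x)$ of a point $x$ is the pair consisting of its $r$-box and $M_r(x)$. Fix $u\in U_r$ and put $v=2^{u-3s}\ge1$. For every mode $\mu$ and every $r$-block $\beta$, choose independent uniformly random functions
\begin{equation*}
\phi_{\mu,\beta}:\{(r,1)\text{-cells in }\beta\}\to[v],\qquad
\pi_{\mu,\beta}:[v]\to\FF_2^{d-r}.
\end{equation*}
For $y\in\beta$, write $\phi_{\mu,\beta}(y)$ for the value on the cell of $y$, and define
\begin{equation*}
p_{r,u}(x,y)=\pi_{\mu(x),\beta}\bigl(\phi_{\mu(x),\beta}(y)\bigr).
\end{equation*}

Fix $B,S,\omega$, where $|S|=m$ and Step~1 assigns the index $u$ to $B$. Put $Y_\mu=\{\omega(x):x\in S,\ \mu(x)=\mu\}$. Since $\omega$ is injective on boxes, $|Y_\mu|$ is the number of points of $S$ with mode $\mu$. Call $(\mu,\beta)$ \emph{good} if $\beta$ is heavy and the matrix of $\mu$ is balanced for $\beta$.

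Consider a good pair, with the sets $Z_\theta$ from Step~2. Call $j\in[v]$ \emph{full} if $j\in\phi_{\mu,\beta}(Z_\theta)$ for every $\theta$. If fewer than $v/2$ values are full, then some $\phi_{\mu,\beta}(Z_\theta)$ misses at least $2^{-s-1}v$ values. The set $Z_\theta$ has at least $2^{u-s-1}$ points, all in distinct cells. So this has probability at most
\begin{equation*}
2^s2^v\bigl(1-2^{-s-1}\bigr)^{2^{u-s-1}}\le2^{s+v}\exp(-2^{s-2}v)\le e^{-2v}.
\end{equation*}
Say that $(\mu,\beta)$ \emph{succeeds} if $\pi_{\mu,\beta}$ sends a full value into $Y_\mu$. In that case some $x\in S$ satisfies~\eqref{eq:cover}. Put
\begin{equation*}
\alpha_\mu=\frac{v|Y_\mu|}{4\cdot2^{d-r}}\le\frac v4.
\end{equation*}
Exposing first $\phi_{\mu,\beta}$ and then $\pi_{\mu,\beta}$, we see that the probability of success is at least
\begin{equation*}
(1-e^{-2v})(1-e^{-2\alpha_\mu})=(1-e^{-2v})(1+e^{-\alpha_\mu})(1-e^{-\alpha_\mu})\ge1-e^{-\alpha_\mu},
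\end{equation*}
where we used $e^{-\alpha_\mu}\ge2e^{-2v}$. Distinct good pairs succeed independently. By~\eqref{eq:heavy} and~\eqref{eq:unbalanced},
\begin{equation*}
\sum_{(\mu,\beta)\text{ good}}\alpha_\mu\ge\frac{2^{u-3s}2^r}{4T}\cdot\frac T{8kr2^u}\cdot\frac m2\ge\frac{2^{r-3s}T}{64kr^4}>r^3T.
\end{equation*}
Thus the probability that no $x\in S$ satisfies~\eqref{eq:cover} is less than $\exp(-r^3T)$.

\medskip\noindent\textbf{Step 4: the union bound.}
This last event depends on $B,S,\omega$ only through the set of $(r,1)$-cells that meet $B$ and the set $\{(\mu(x),\omega(x)):x\in S\}$. The first is a $T$-subset of a set of size $WT$. The second is an $m$-subset of a set of size at most $2^{kr+2krs}T\le2^{kr^2}T$. Hence the number of distinct events is at most
\begin{equation*}
\binom{WT}T\binom{2^{kr^2}T}m\le(eW)^T\bigl(e2^{kr^2}r^3\bigr)^T\le\exp(r^3T).
\end{equation*}
For each $u$, some choice of $p_{r,u}$ therefore avoids all of them.
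\end{proof}

Fix functions as in Lemma~\ref{lem:pointer}. We now combine all levels $r_0\le r\le r_1$ into one function $F:V^k\to V$. For $X=(x_1,\ldots,x_k)\in V^k$, define the selector
\begin{equation*}
\Lambda(X)=\sum_{j=1}^kM(x_j)z(x_{j+1})\in\FF_2^h,
\end{equation*}
where positions are taken modulo $k$. Let $\Lambda_1(X)$ be its first bit.

A \emph{rule} is a tuple $\tau=(r,i,c,(u_j)_{j\ne i})$ with $r_0\le r\le r_1$, $i,c\in[k]$ and $u_j\in U_r$. We call $r$ its level and $i$ its position. There are at most $k^2(2kr)^{k-1}$ rules of level $r$, and
\begin{equation*}
\sum_{r\ge r_0}k^2(2kr)^{k-1}2^{-(s_r-1)}\le1.
\end{equation*}
By Kraft's theorem on prefix codes, we can give each rule of level $r$ a binary word of length $s_r-1$ so that no rule's word is a prefix of another's. We say that $X$ \emph{selects} $\tau$ if bits $2,\ldots,s_r$ of $\Lambda(X)$ form the word of $\tau$. Each tuple selects at most one rule.

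For every $i,c\in[k]$, fix a bijection $j\mapsto c_j$ from $[k]\setminus\{i\}$ to $[k]\setminus\{c\}$. If $X$ selects $(r,i,c,(u_j)_{j\ne i})$, let $F(X)$ be the unique point of the $(r,c)$-cell of $x_i$ with
\begin{equation*}
F(X)[c_j]_{>r}=p_{r,u_j}(x_i,x_j)\qquad\text{for all }j\ne i.
\end{equation*}
If $X$ selects no rule, define $F(X)$ arbitrarily.

\begin{lemma}\label{lem:select}
Suppose that $A_1,\ldots,A_k$ satisfy (a) and (b) of Lemma~\ref{lem:level} with $r_0\le r\le r_1$, $i\in[k]$ and $I=\{c\}$. Then there are $X_0,X_1\in A_1\times\cdots\times A_k$ that differ only in position $i+1$, select the same rule of position $i$, and satisfy
\begin{equation*}
\Lambda_1(X_b)=b,\qquad F(X_b)\in A_i\setminus\{x_i\}\qquad(b=0,1),
\end{equation*}
where $x_i$ is their common $i$th entry.
\end{lemma}

\begin{proof}[\bf Proof]
Let $S$ be the matching from~(a). For $j\ne i$, let $B_j\subseteq A_j$ be the set from~(b), let $u_j$ be its index from Lemma~\ref{lem:pointer}, and put $\omega_j(x)=x^*[c_j]_{>r}$ for $x\in S$. Since $S^*$ is $r$-separated, $\omega_j$ is injective on each $r$-box. As $(k-1)T/r^3<|S|$, some $x_i\in S$ satisfies the conclusion of Lemma~\ref{lem:pointer} for all $j\ne i$ simultaneously.

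For $j\notin\{i,i+1\}$, fix $x_j\in B_j$ with $p_{r,u_j}(x_i,x_j)=\omega_j(x_i)$. Let $\beta$ be the block given by~\eqref{eq:cover} for $j=i+1$, and let $x_{i+1}$ vary in $\beta$. Then $M(x_{i+1})$ is constant, and so are the entries of $z(x_{i+1})$ outside $z_r(x_{i+1})$. Hence the first $s_r$ bits of $\Lambda(X)$ equal
\begin{equation*}
M_r(x_i)z_r(x_{i+1})+\theta_0,
\end{equation*}
where $\theta_0$ does not depend on $x_{i+1}$. By~\eqref{eq:cover}, these bits take every value as $x_{i+1}$ ranges over the points of $B_{i+1}\cap\beta$ with $p_{r,u_{i+1}}(x_i,x_{i+1})=\omega_{i+1}(x_i)$. For $b\in\{0,1\}$, choose $x_{i+1}$ so that they form $b$ followed by the word of $(r,i,c,(u_j)_{j\ne i})$. The resulting tuple $X_b$ satisfies $F(X_b)=x_i^*$.
\end{proof}

Next we include the levels above $r_1$. Put $\ell_0=2$ if $k=2$, and $\ell_0=1$ if $k\ge3$.

\begin{lemma}\label{lem:ordered}
One can assign a set $\Phi(X)\subseteq V$ of at most $\ell_0$ points to each $X\in V^k$ so that the following holds. For all $A_1,\ldots,A_k\subseteq V$ of size $CT$, there are $X=(x_1,\ldots,x_k)\in A_1\times\cdots\times A_k$ and $i\in[k]$ such that $\Phi(X)$ meets $A_i\setminus\{x_i\}$.
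\end{lemma}

\begin{proof}[\bf Proof]
Independently for each $X\in V^k$, choose $(r,i,c)\in\{0,\ldots,d-1\}\times[k]\times[k]$ uniformly, and then a uniformly random point $R(X)$ in the $(r,c)$-cell of $x_i$.

If $k=2$, put $\Phi(X)=\{F(X),R(X)\}$ and call every tuple \emph{open}. If $k\ge3$, choose further independent uniformly random functions $\chi_1,\ldots,\chi_k:V^{k-1}\to\FF_2$. Put $j(X)=i+1$ if $X$ selects a rule of position $i$, and $j(X)=1$ if it selects no rule. Call $X$ \emph{open} if
\begin{equation*}
\Lambda_1(X)\ne\chi_{j(X)}\bigl((x_j)_{j\ne j(X)}\bigr).
\end{equation*}
Put $\Phi(X)=\{R(X)\}$ if $X$ is open, and $\Phi(X)=\{F(X)\}$ otherwise.

Fix $A_1,\ldots,A_k$, and let $r,i$ and the matching $S$ be given by Lemma~\ref{lem:level}.

\medskip\noindent\textbf{Case 1.} $r\le r_1$. Take $X_0,X_1$ from Lemma~\ref{lem:select}. If $k=2$, either tuple works. If $k\ge3$, both are compared with the same value of $\chi_{i+1}$. So one of them is not open, and that one works. This holds for every outcome of the random choices.

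\medskip\noindent\textbf{Case 2.} $r>r_1$. Let $\mathcal X$ be the set of tuples in $A_1\times\cdots\times A_k$ with $x_i\in S$. Then $|\mathcal X|\ge T^k/d^2$. If $k\ge3$, each tuple is open with probability $1/2$. This is decided by a single random bit, and each bit governs at most $CT$ tuples of $\mathcal X$. By Hoeffding's inequality, the probability that fewer than $|\mathcal X|/4$ tuples of $\mathcal X$ are open is at most
\begin{equation*}
\exp\Bigl(-\frac{|\mathcal X|}{8CT}\Bigr)\le\exp\Bigl(-\frac{T^2}{8Cd^2}\Bigr).
\end{equation*}
For $k=2$ this probability is zero. For each $X\in\mathcal X$, since $2^r\ge d^5$,
\begin{equation*}
\PP\bigl(R(X)=x_i^*\bigr)\ge\frac1{k^2d\,2^{(k-1)(d-r)}}\ge\frac{d^4}{k^2T^{k-1}}.
\end{equation*}
These events are independent of each other and of the functions $\chi_j$. Hence the conclusion fails for $A_1,\ldots,A_k$ with probability at most
\begin{equation*}
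\exp\Bigl(-\frac{T^2}{8Cd^2}\Bigr)+\exp\Bigl(-\frac{Td^2}{4k^2}\Bigr).
\end{equation*}
There are at most $|V|^{kCT}=2^{k^2CTd}$ choices of the sets. For large $d$, the union bound completes the proof.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:partite}]
Since $w_\ell\ge\ell$, we may assume that $n$ is large in terms of $k$. Choose $d$ with $kCT\le n<2kCT$. Order $V$ linearly, and for a $k$-set $X=\{x_1<\cdots<x_k\}$ put
\begin{equation*}
f_0(X)=\Phi(x_1,\ldots,x_k)\setminus X.
\end{equation*}

Consider a copy of $\Kp$ in $V$. Take the shortest initial segment of $V$ containing $CT$ points of some part, and call these points $A_1$. Discard this segment and this part, and repeat. Each step removes at most $CT$ points from every other part. We thus obtain subsets $A_1<\cdots<A_k$ of distinct parts, each of size $CT$. By Lemma~\ref{lem:ordered}, the copy has an edge $X$ for which $f_0(X)$ contains a vertex of the copy. So $f_0$ has no exclusive $\Kp$, and its values have size at most $\ell_0\le\ell$.

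If $\ell<k+2$, let $f=f_0$. Otherwise put $q=\lfloor\ell/(k+2)\rfloor$ and use the ground set $V\times[q]$. For a $k$-set $X$ with projection $\overline X\subseteq V$, define
\begin{equation*}
f(X)=\Bigl(\bigl(\overline X\cup f_0(\overline X)\bigr)\times[q]\Bigr)\setminus X,
\end{equation*}
where $f_0(\overline X)=\varnothing$ if $|\overline X|<k$. Then $|f(X)|\le\ell$. Two vertices of an $f$-exclusive $\Kp$ cannot have the same projection, since some edge contains one of them but not the other. Such a copy would therefore project to an $f_0$-exclusive copy, which is impossible.

In both cases $f$ has no exclusive $\Kp$, and its ground set has size
\begin{equation*}
N\ge\frac{\ell T^k}{2(k+2)}\ge\frac{\ell n^k}{2(k+2)(2kC)^k}.
\end{equation*}
If $N<k+\ell$, then $w_\ell(\Kp)>N$ by definition. Otherwise we enlarge each $f(X)$ to an $\ell$-set disjoint from $X$, and reach the same conclusion. This proves Theorem~\ref{thm:partite}, and with it Theorem~\ref{thm:bip}.
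\end{proof}

\section{The Lower Bound for Complete Hypergraphs}\label{sec:caro}

In this section $t=k-a$, so $D=2k-a-1$. We take $r_0$ sufficiently large in terms of $k$, then $C$ from Lemma~\ref{lem:level}, and let $d>r_0$. The points $x_1,\ldots,x_k$ must now determine $t$ partners $x_1^*,\ldots,x_t^*$. The $t(k-1)$ missing coordinates will be supplied by the edges of a tree on $[k]$, with $t$ coordinates for each edge. All the points come from one matching, so we can choose them close together, and their distance can be used to select the level.

Put $L=8D$ and $\kappa=L\binom Dt$. Order $V$ linearly so that every box is an interval, which is possible because the partitions into boxes are nested. For $x\ne y$, let $\delta(x,y)$ be the largest $\delta$ such that $x$ and $y$ share a $\delta$-box.

For each $1\le\delta<d$, apply Lemma~\ref{lem:color} to the set of $\min\{L\delta,d\}$-boxes, with $h=DL\delta$. As colors use the $\kappa\delta$ pairs $(r,I)$ with $1\le r\le L\delta$ and $I\in\binom{[D]}t$. If $x<y$ and $\delta(x,y)=\delta\ge1$, let $\psi(x,y)$ be the color that this coloring gives to the pair of boxes containing $x$ and $y$. If $\delta(x,y)=0$, leave $\psi(x,y)$ undefined. Put
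\begin{equation*}
m_r=\lceil2^{-r/4}T^t\rceil.
\end{equation*}
The next lemma uses the standard random construction of dispersers; see~\cite{RT}.

\begin{lemma}\label{lem:edge}
Let $r_0\le r<d$ and $I\in\binom{[D]}t$, and let $J_1,J_2\subseteq[D]\setminus I$ satisfy $|J_1|+|J_2|=t$. There is a function
\begin{equation*}
p:V\times V\to(\FF_2^{d-r})^{J_1}\times(\FF_2^{d-r})^{J_2}
\end{equation*}
with the following property. If $S_1<S_2$ are $(r,I)$-matchings of size at least $m_r$ lying in a common $\lceil r/L\rceil$-box, then some $x\in S_1$ and $y\in S_2$ satisfy
\begin{equation}\label{eq:compatible}
\psi(x,y)=(r,I)\qquad\text{and}\qquad p(x,y)=\bigl(x^*[J_1]_{>r},\,y^*[J_2]_{>r}\bigr).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Put $m=\lceil2^{-r/3}T^t\rceil$. An $r$-separated set has at most $2^{t(d-r)}\le2^{-r}T^t$ points in each $r$-box.

\medskip\noindent\textbf{Step 1: many pairs have the right color.}
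Given $S_1<S_2$, let $x_0=\max S_1$. Discard the points in the $r$-box of $x_0$. At least $m_r/2$ points of each $S_i$ remain. Since $m_r/(2r)\ge2^{-r/3}T^t$, there are $m$-sets $S_i'\subseteq S_i$ on each of which $\delta(\cdot,x_0)$ is constant and less than $r$. As boxes are intervals,
\begin{equation*}
\delta(x,y)=\min\{\delta(x,x_0),\delta(x_0,y)\}
\end{equation*}
has a constant value $\delta$ on $S_1'\times S_2'$, and $r/L\le\delta<r$.

Thus $(r,I)$ is one of the colors used for $\delta$, and $\min\{L\delta,d\}\ge r$. A uniformly random point of $S_i'$ lies in any given $\min\{L\delta,d\}$-box with probability at most
\begin{equation*}
2^{-2r/3}\le\frac1{24\kappa DL\delta^2}.
\end{equation*}
By Lemma~\ref{lem:color}, at least $m^2/(2\kappa r)$ pairs in $S_1'\times S_2'$ have $\psi(x,y)=(r,I)$. It suffices to find $p$ that works for every pair $S_1',S_2'$ obtained in this way.

\medskip\noindent\textbf{Step 2: a random function.}
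For $i=1,2$, fix $I_i\subseteq I$ with $|I_i|=t-|J_i|$. The \emph{$i$-class} of a point $x$ consists of its $\min\{Lr,d\}$-box and $x[I_i]$. The \emph{signature} of $x\in S_i'$ consists of its $i$-class and $x^*[J_i]_{>r}$. For each $i$ there are at most $2^{DLr}T^t$ possible signatures. The signature of $x$ determines the $(r,I_i\cup J_i)$-cell of $x^*$. Since $S_i^*$ is $r$-separated, the points of $S_i'$ have distinct signatures.

Let $p(x,y)$ depend only on the $1$-class of $x$ and the $2$-class of $y$, with independent uniformly random values for distinct pairs of classes. There are $2^{t(d-r)}\le2^{-r}T^t$ possible values. Distinct pairs in $S_1'\times S_2'$ with the same classes require distinct values in~\eqref{eq:compatible}. Hence the probability that no pair satisfies~\eqref{eq:compatible} is at most
\begin{equation*}
\exp\Bigl(-\frac{m^2}{2\kappa r}\cdot\frac{2^r}{T^t}\Bigr)\le\exp\Bigl(-\frac{2^{2r/3}m}{2\kappa r}\Bigr).
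\end{equation*}
For points in different $r$-boxes, the classes determine $\psi$. So this event depends on $S_1',S_2'$ only through their sets of signatures. The number of choices for these two sets is at most
\begin{equation*}
\binom{2^{DLr}T^t}m^2\le\bigl(e2^{DLr+r/3}\bigr)^{2m}\le\exp(4DLrm).
\end{equation*}
As $r\ge r_0$, the union bound gives the required $p$.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:caro}]
Apply Lemma~\ref{lem:tree} with $b_i=k-1$ for $i\le t$ and $b_i=0$ for $i>t$. For each $I\in\binom{[D]}t$ and $i\le t$, partition the $(k-1)$-set $[D]\setminus I$ into sets $J_{ij}$ of size $b_{ij}$, indexed by the neighbors $j$ of $i$ in the tree. For $i>t$, put $J_{ij}=\varnothing$. For $r_0\le r<d$ and each tree edge $ij$ with $i<j$, let $p_{r,I,ij}$ be the function given by Lemma~\ref{lem:edge} for $J_{ij}$ and $J_{ji}$.

Let $X=\{x_1<\cdots<x_k\}\subseteq V$. Suppose that $\psi(x_i,x_j)$ has the same value $(r,I)$ on all tree edges, with $r_0\le r<d$. For $i\le t$, let $y_i$ be the point of the $(r,I)$-cell of $x_i$ determined by the equations
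\begin{equation*}
\bigl(y_i[J_{ij}]_{>r},\,y_j[J_{ji}]_{>r}\bigr)=p_{r,I,ij}(x_i,x_j)
\end{equation*}
over all tree edges $ij$ with $i<j$, where entries indexed by the empty set are ignored. If $y_1,\ldots,y_t$ are distinct and lie outside $X$, put
\begin{equation*}
f(X)=\{y_1,\ldots,y_t,x_{t+1},\ldots,x_k\}.
\end{equation*}
In all other cases, let $f(X)$ be any $k$-set disjoint from $X$. Then $|f(X)\cap X|\le k-t=a$.

We claim that no set $P\subseteq V$ of size $CT^t$ spans a free clique. By Lemma~\ref{lem:level} with $A_1=\cdots=A_k=P$, the set $P$ contains an $(r,I)$-matching $S$ of size at least $T^t/r^2$, where $r_0\le r<d$. There are at most $2^{r/8+D}$ boxes of level $\lceil r/L\rceil$, so one of them contains at least
\begin{equation*}
\frac{T^t}{r^22^{r/8+D}}\ge k^2m_r
\end{equation*}
points of $S$. Among these choose sets $S_1<\cdots<S_k$ of size $km_r$ each.

For a tree edge $ij$ with $i<j$, call $x\in S_i$ and $y\in S_j$ \emph{compatible} if they satisfy~\eqref{eq:compatible} for $p_{r,I,ij}$. Root the tree. Working from the leaves upward, let $R_i$ be the set of points of $S_i$ that have a compatible point in $R_j$ for every child $j$ of $i$. If $|R_j|\ge m_r$, then by Lemma~\ref{lem:edge} fewer than $m_r$ points of $S_i$ have no compatible point in $R_j$. By induction, $|R_i|\ge km_r-(k-1)m_r=m_r$ for every $i$.

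Choosing points from the root downward, we obtain $x_i\in S_i$ that are compatible along every tree edge. For $X=\{x_1,\ldots,x_k\}$ we then have $y_i=x_i^*$ for all $i\le t$. These points are distinct and lie in $P\setminus S$. Hence $X\cup f(X)\subseteq P$, which proves the claim.

Finally, for large $n$ choose $d$ with $CT^t\le n<2^tCT^t$. Then
\begin{equation*}
g_a\bigl(K_n^{(k)}\bigr)>|V|=T^D>\Bigl(\frac n{2^tC}\Bigr)^{D/t}=\Omega\bigl(n^{\frac{2k-a-1}{k-a}}\bigr).\qedhere
\end{equation*}
\end{proof}

\section*{Declaration on the use of AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
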